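# Decidable Inductive Invariants for Cryptographic Protocols without the Absorption Axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Osualdo and Stutz proved that downward-closed properties of depth-bounded cryptographic protocols are decidable when the intruder model is *absorbing*. We remove this hypothesis: for fixed bounds on message size, depth and free names, their theorem holds for every effective intruder model. When the bounds are part of the input, we give a necessary and sufficient condition for decidability. It holds for non-absorbing models such as nonce reuse, and fails for some effective models. For standard intruders we show that inclusion of limits is NP-complete and that secrecy is $\mathbf F_{\varepsilon_0}$-complete. We prove the conjecture that susceptibility to known-plaintext attacks is undecidable. Finally, we show that checking a given depth bound is decidable for encryption, but undecidable for a simple absorbing model.

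## 1 Introduction

A cryptographic protocol may run in arbitrarily many sessions, each with its own fresh nonces. This makes secrecy undecidable even when messages have bounded size [9]. Decidability can be recovered by bounding *depth*, which measures how long the chains of related names in a configuration can become [6]. D'Osualdo and Stutz [7] turned this idea into a theory of inductive invariants. They represent infinite sets of configurations by expressions called *limits*, decide inclusion between limits, and compute their successors. Their main theorem is that downward-closed properties of bounded depth are decidable.

That theorem treats the intruder as a black box, subject to an *absorption* axiom: a renamed copy of some messages reveals nothing new about the originals. Absorption excludes attacks that exploit repetition, such as recovering a signing key from two signatures made with the same randomness.

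In this paper we determine what the theorem requires of the intruder. We observe that, in every intruder model, a deduction from knowledge of bounded size and depth needs only boundedly many messages. We call this bound the *modulus* of the model, and obtain the following results.

1. For fixed bounds, absorption is unnecessary (Theorem 4). For bounds given in the input, verification is decidable if and only if the modulus has a computable bound (Theorem 5).
2. Inclusion of limits has a characterisation valid for all intruders (Theorem 11). It is NP-complete for absorbing intruders with deduction in NP, which answers for these intruders a question of [7, §5]. Secrecy is $\mathbf F_{\varepsilon_0}$-complete (Theorem 14).
3. In [7, §3.1] it is also claimed that one can decide whether a protocol respects a given depth bound. The argument has a gap. We prove the claim for encryption and refute it for another absorbing intruder (Theorems 15 and 16).
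4. Susceptibility to known-plaintext attacks is undecidable, as conjectured in [7, §3.1] (Theorem 17).

**Related work.** Depth-boundedness originates in the π-calculus [15], where limits were introduced in [21]. We take the calculus, the limits and the Prover/Refuter scheme from [7], which builds on [3, 11]. We know of no later extension of that theorem. Other decidable classes with unbounded nonces, such as [4], fix the primitives and restrict the syntax of protocols.

Coverability for depth-bounded π-calculus processes, which have no intruder, is $\mathbf F_{\varepsilon_0}$-complete [1], and sharper bounds for fixed depth appear in [2]. Our lower bound adapts [1], and our upper bound uses the length function theorems of [1, 2, 12]. NP-completeness of the embedding between single configurations is due to Stutz [19].

Several proofs borrow known ideas. Computing the modulus from queries on limits follows Valk and Jantzen [20]. Lemma 9(2) is an instance of Neumann's separation lemma [17]. The types of Appendix D follow the treatment of homomorphisms in bounded tree-depth in [16]. The budget construction for Theorem 17 comes from reset nets and lossy counter machines [8, 13].

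**Outline.** Section 2 recalls the model. Section 3 contains the main theorem and the complexity results. Section 4 treats boundedness and known plaintexts, and lists limitations. The longer proofs are in the Appendix.

## 2 Formal Model

Messages are terms over a finite signature and an infinite set of names. The *size* of a message is its height, with names of size 1.

**Definition 1 (Intruder model [7]).** An intruder model is a relation $\Gamma\vdash M$ between finite sets of messages and messages such that:

- $M\vdash M$, and $\vdash$ is monotone in $\Gamma$;
- $\Gamma\vdash M$ and $\Gamma,M\vdash N$ imply $\Gamma\vdash N$;
- $M_1,\dots,M_n\vdash f(M_1,\dots,M_n)$ for every constructor $f$;
- $\vdash$ is invariant under permutations of names;
- (Relevancy) $\Gamma,a\vdash M$ implies $\Gamma\vdash M$ if the name $a$ occurs in neither $\Gamma$ nor $M$.

The model is *effective* if $\vdash$ is decidable.

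All models below are effective. We write $\Gamma\vdash\Gamma'$ if $\Gamma$ derives every member of $\Gamma'$. An infinite set derives whatever its finite subsets derive.

A model is *absorbing* if $\Gamma,\Gamma[\vec y/\vec x]\vdash M$ implies $\Gamma\vdash M$ whenever the distinct names $\vec y$ occur in neither $\Gamma$ nor $M$. It is *closed under substitution* if $\Gamma\vdash M$ implies $\Gamma r\vdash Mr$ for every map $r$ from names to names. This implies absorption, by mapping $\vec y$ back to $\vec x$. In [7] absorption is required only when all names of $M$ occur in $\Gamma$. The difference does not affect the examples there, nor Theorems 4 and 5.

**Example 2.** The encryption model $\mathbb I_{\rm enc}$ of [7] has pairs, symmetric encryption $\mathsf e(M,K)$ and asymmetric encryption, with arbitrary keys and the usual projection and decryption rules. It is closed under substitution. To model *nonce reuse*, add a constructor $\mathsf{sig}$ and the rule
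$$\mathsf{sig}(M,R,K),\ \mathsf{sig}(M',R,K)\vdash K\qquad\text{if } M\ne M'.$$
This model is not absorbing: $\mathsf{sig}(x,r,K)$ reveals $K$ only together with a copy $\mathsf{sig}(y,r,K)$.

### 2.1 A Calculus for Protocols

A protocol consists of an initial process and finitely many definitions $\mathsf Q[\vec x]:=A$, where
$$P::=0\mid \nu x.P\mid P\parallel P\mid\langle M\rangle\mid \mathsf Q[\vec M],\qquad A::=\bar c\langle M\rangle.P\mid c(\vec x:N).P\mid A+A.$$
The variables $\vec x$ of an input occur in its pattern $N$. The free names form a finite set $X$, which contains a name $\mathbf{in}$ known to the intruder. We write $\tau$ for the input $\mathbf{in}(:\mathbf{in})$.

A *configuration* $C=(\Gamma,Q)$ consists of a finite set of messages, the intruder's knowledge, and a finite multiset of process calls. Their members are the *facts* of $C$, and $|C|$ counts them. Names outside $X$ are implicitly restricted. A *renaming* is a permutation of names that fixes $X$ pointwise. There are three kinds of step.

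- Two calls offering $\bar c\langle N\theta\rangle.P_1$ and $c(\vec x:N).P_2$ are replaced by $P_1\parallel P_2\theta$.
- A call offering $\bar c\langle M\rangle.P$ is replaced by $\langle M\rangle\parallel P$, if $\Gamma\vdash c$.
- A call offering $c(\vec x:N).P$ is replaced by $\langle\vec y\rangle\parallel P\theta$, if $\Gamma\vdash c$ and $\Gamma,\vec y\vdash N\theta$ for some fresh names $\vec y$ occurring in $N\theta$.

Restrictions in the continuations are instantiated with fresh names. A *move* records the consumed calls, the added facts, the fresh names, and the at most two derivability conditions, which we call *guards*.

As in [7], we fix a size bound $s$ and ignore runs that involve larger messages. We apply the bound to every message stored, sent or received. Up to renaming there are then finitely many moves, and they can be listed. We write $b$ for a bound, elementary in $s$ and the protocol, on the total number of names and facts in a move. The set of configurations reachable from the initial one, $C_0$, is $\mathrm{reach}^s$.

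We write $(\Gamma,Q)\sqsubseteq(\Gamma',Q')$ if $Q\pi\subseteq Q'$ and $\Gamma'\vdash\Gamma\pi$ for some renaming $\pi$. If moreover $Q\pi=Q'$ and $\Gamma\pi\vdash\Gamma'$, we write $\equiv$. The order $\sqsubseteq$ is a simulation: after renaming, the larger configuration can make the same move. Downward closure $\downarrow$ refers to $\sqsubseteq$.

### 2.2 Depth-Bounded Protocols

A *forest* for $C$ is a rooted forest on its names outside $X$, such that those occurring in any one fact lie on a common branch. Its height is the largest number of names on a branch. The least height of such a forest is $\mathrm{nest}(C)$, which is also the least nesting of restrictions needed to write $C$ as a process. Adding facts that mention $j$ names in total raises $\mathrm{nest}$ by at most $j$.

We write $\mathrm{nest}_\emptyset$ for the variant in which all names, including those of $X$, must be placed in the forest. Thus $\mathrm{nest}\le\mathrm{nest}_\emptyset\le\mathrm{nest}+|X|$.

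Let $\mathbb F_{s,k}$ be the set of configurations with messages of size at most $s$ and $\mathrm{nest}\le k$. Let $\mathbb D_{s,k}$ be the set of configurations with messages of size at most $s$ that are $\equiv$ to a member of $\mathbb F_{s,k}$. A protocol is *$(s,k)$-bounded* if $\mathrm{reach}^s\subseteq\mathbb D_{s,k}$.

## 3 Ideal Completions without Absorption

We state the main results first and then develop the components that they use.

### 3.1 Invariants and the Main Theorem

**Definition 3 (Modulus).** The modulus $\mu(s,k)$ is the least $t$ with the following property. If $\Gamma\vdash M$, all these messages have size at most $s$, and $\mathrm{nest}_\emptyset(\Gamma)\le k$, then some subset of $\Gamma$ with at most $t$ elements derives $M$.

An *$(s,k)$-property* is a downward-closed set $\mathcal D$ of configurations, given in one of two ways:

- as a finite union of limits from $\mathbb L_{s,k}$ (Section 3.3);
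- as $\{C: T_1\not\sqsubseteq C,\dots,T_m\not\sqsubseteq C\}$, where the $T_i$ have messages of size at most $s$.

Secrecy is the property that excludes a call $\mathsf{Leak}$, with the definition $\mathsf{Secret}[m]:=\mathbf{in}(:m).\mathsf{Leak}$. An *inductive invariant* is a set that contains $C_0$ and is closed under steps.

**Theorem 4.** *In every effective intruder model, $\mu(s,k)$ is finite for all $s,k$. There is an algorithm that, given a protocol, an $(s,k)$-property $\mathcal D$ and a number $t\ge\mu(s,k+|X|)$, terminates with one of the following:*

1. *an inductive invariant contained in $\mathcal D$, as a finite union of limits;*
2. *a run that leaves $\mathcal D$;*
3. *a run that leaves $\mathbb D_{s,k}$.*

*Hence, for fixed $s,k,X$, the inclusion $\mathrm{reach}^s\subseteq\mathcal D$ is decidable whenever $\mathcal D\subseteq\mathbb D_{s,k}$ or the protocol is $(s,k)$-bounded.*

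*Proof.* Finiteness is Lemma 7. We run two procedures in parallel.

Prover enumerates the finite unions $I$ of limits from $\mathbb L_{s,k}$. It tests whether $C_0\in I$, whether $I$ is closed under steps, and whether $I\subseteq\mathcal D$. For excluded configurations the last test is $T_i\notin I$ for all $i$. By Lemma 13, all tests reduce to inclusions of a limit in a finite union from $\mathbb L_{s,k}$. A limit denotes a directed set, so it is included in such a union exactly when it is included in one member. Corollary 12 decides this using $t$.

Refuter enumerates the reachable $C=(\Gamma,Q)$ and tests $C\in\mathcal D$ and $C\in\mathbb D_{s,k}$. For the latter, suppose $(\Gamma',Q)\in\mathbb F_{s,k}$, where $\Gamma'$ and $\Gamma$ derive each other. Some subset of at most $t|\Gamma|$ messages of $\Gamma'$ already derives $\Gamma$. Up to renaming, there are therefore finitely many candidates to try.

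If Refuter never stops, then $\mathrm{reach}^s\subseteq\mathcal D\cap\mathbb D_{s,k}$. By Lemma 8, ${\downarrow}\mathrm{reach}^s$ is a finite union of limits from $\mathbb L_{s,k}$. It is inductive because $\sqsubseteq$ is a simulation, and it lies in $\mathcal D$. So Prover stops.

For fixed $s,k,X$, the number $t$ is a constant of the algorithm. ∎

The next result says exactly when this constant can be computed. *Limit deduction* is the problem of deciding, given a limit $L$ and a message $M$ over $X$, whether the messages of the infinite unfolding $L^\infty$ derive $M$.

**Theorem 5.** *For an effective intruder model the following are equivalent, where $s,k,X$ are now part of the input.*

- *(a) The modulus is bounded by a computable function.*
- *(b) Limit deduction is decidable.*
- *(c) Inclusion of limits is decidable.*
- *(d) $(s,k)$-properties of $(s,k)$-bounded protocols are decidable.*
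- *(e) Secrecy of $(s,k)$-bounded protocols is decidable.*

**Proposition 6.** *The modulus has a primitive recursive bound in each of the following cases.*

1. *The model is absorbing.*
2. *The model is generated by finitely many rule schemes whose side conditions are disequalities, and whenever $\Gamma\vdash M$ there is a derivation consisting of subterms of $\Gamma$ and $M$.*

*There is also an effective model whose modulus has no computable bound.*

Both statements are proved in Appendix A. The restriction on derivations in case 2 is locality in the sense of [14]. It holds for nonce reuse, because a shortest derivation never decomposes a message that it has constructed. In particular, constructing either signature would already require $K$.

### 3.2 Deductions of Bounded Depth Are Small

A configuration in $\mathbb F_{s,k}$ with a forest of height at most $k$ is encoded as a *tree* as follows. Add a root above the forest. Attach each fact as a leaf below its deepest name, or below the root if it has none. Label the leaf with the fact, replacing the name at level $i$ by a fixed symbol $x_i$. The resulting trees have height at most $k+1$ and finitely many labels.

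An *embedding* of trees is an injection that preserves the root, the child relation and labels. It induces a renaming that maps the facts of one configuration into those of the other. Finite multisets over a well-quasi-order (wqo) form a wqo, so by induction on the height these trees are well-quasi-ordered by embedding.

**Lemma 7.** *The modulus is finite.*

*Proof.* Up to permutation there are finitely many $M$ of size at most $s$. Fix one, and let $X$ contain its names. Consider the inclusion-minimal sets $\Gamma\vdash M$ with size at most $s$ and $\mathrm{nest}_\emptyset\le k$. Suppose there were a sequence of them with strictly increasing cardinalities. The wqo gives $i<j$ and a renaming $\pi$ with $\Gamma_i\pi\subsetneq\Gamma_j$. Since $M\pi=M$, we have $\Gamma_i\pi\vdash M$, which contradicts the minimality of $\Gamma_j$. ∎

### 3.3 Limits and Their Symmetries

Limits are processes with an additional construct $B^\omega$, standing for arbitrarily many parallel copies of $B$. The set $\mathbb L_{s,k}$ contains the limits with free names in $X$, messages of size at most $s$, and at most $k$ nested restrictions. The *grounding* $\lceil L\rceil^n$ replaces every $\omega$ by $n$, and $[\![L]\!]={\downarrow}\{\lceil L\rceil^n:n\in\mathbb N\}$.

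**Lemma 8 ([7, 11]).** *For every $S\subseteq\mathbb F_{s,k}$, the set ${\downarrow}S$ is a finite union of sets $[\![L]\!]$ with $L\in\mathbb L_{s,k}$.*

This follows by applying the description of the ideals of multisets in [11] to each level of the trees. It does not use absorption.

An *address* of an occurrence in $L$ is a word $(\omega_1,i_1)\cdots(\omega_m,i_m)$. It lists the occurrences of $\omega$ that enclose it, outermost first, each with an index in $\mathbb N$. The *unfolding* $L^\infty$ has one copy of every binder, call and message for each of its addresses. We call the copies of binders and calls *items*, and identify a binder item with the name it binds. The messages form the set $\Gamma(L^\infty)$. The grounding $\lceil L\rceil^n$ is the part in which all indices are below $n$.

A *symmetry* permutes the indices $i$ in $\alpha(\omega,i)$, independently for each prefix $\alpha$ and each $\omega$ following it. Symmetries are renamings that preserve $L^\infty$.

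For a finite set $W$ of items, let $\mathrm{cl}(W)$ be the set of items whose address is empty or a prefix of an address in $W$. Each occurrence contributes at most $|W|+1$ items, so $|\mathrm{cl}(W)|\le|L|(|W|+1)$.

**Lemma 9.**

1. *Any $m$ items or messages can be moved into $\lceil L\rceil^{n+m}$ by a symmetry that fixes pointwise the addresses with all indices below $n$.*
2. *Let $V,Z$ be finite sets of items with $V\cap\mathrm{cl}(W)=\emptyset$. Some symmetry fixes $W$ pointwise and maps $V$ to a set disjoint from $Z$.*

*Proof.* (1) At each position at most $m$ indices $\ge n$ are used. Move them into $[n,n+m)$.

(2) For $v\in V$, take the shortest prefix $\alpha(\omega,i)$ of its address that is not a prefix of an address in $W$. Exchange $i$ with a new index, unused in $V,W,Z$. Distinct exchanges affect disjoint parts of $L^\infty$, and none affects $W$. ∎

**Lemma 10.** *Let $L\in\mathbb L_{s,k}$ and $t\ge\mu(s,k+|X|)$, and let $\vec y$ be fresh names. Let $M$ have size at most $s$ and names among $X$, $\vec y$ and the binders of $\lceil L\rceil^n$. Then*
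$$\Gamma(L^\infty),\vec y\vdash M\iff\Gamma(\lceil L\rceil^{n+t}),\vec y\vdash M.$$

*Proof.* Finite subsets of $\Gamma(L^\infty),\vec y$ have $\mathrm{nest}_\emptyset\le k+|X|$. So $t$ messages suffice to derive $M$, and Lemma 9(1) moves them while fixing $M$. The converse is monotonicity. ∎

### 3.4 Deciding Inclusion

Adding the component $(\nu x.0)^\omega$ does not change a denotation. We assume it is present whenever we map into an unfolding, so that unused names are always available.

An *embedding* of $\lceil L_1\rceil^n$ in $L_2^\infty$ is an injection $h$ on items such that:

- binders are sent to binders;
- each call $\mathsf Q[\vec M]$ is sent to a call $\mathsf Q[\vec Mh]$;
- $\Gamma(L_2^\infty)\vdash Mh$ for each message $M$ of $\lceil L_1\rceil^n$.

An embedding exists if and only if $\lceil L_1\rceil^n\in[\![L_2]\!]$. For a subterm $B^\omega$ of $L_1$, let $W_B$ be the set of binders whose scope contains it.

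**Theorem 11.** *In every intruder model, $[\![L_1]\!]\subseteq[\![L_2]\!]$ holds if and only if there is an embedding $h$ of $\lceil L_1\rceil^1$ in $L_2^\infty$ that, for every subterm $B^\omega$ of $L_1$, maps the items inside $B$ outside $\mathrm{cl}(h(W_B))$.*

The condition says that the image of $B$ can be duplicated without moving the names on which $B$ may depend. Unlike the characterisation in [7], it is not recursive and does not need absorption.

**Corollary 12.** *Inclusion in $L_2\in\mathbb L_{s,k}$ of a limit with messages of size at most $s$ is decidable, given $t\ge\mu(s,k+|X|)$. If the model is absorbing and $\vdash$ is in NP, then inclusion of arbitrary limits is NP-complete.*

The proofs are in Appendix B.

### 3.5 Computing Successors

**Lemma 13.** *Given $L\in\mathbb L_{s,k}$ and $t\ge\mu(s,k+|X|)$, one can compute finitely many limits whose union is the downward closure of the set of successors of $[\![L]\!]$.*

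*Proof.* As in [7], rewrite each $B^\omega$ into $B^\omega$ in parallel with $b$ recursively rewritten copies of $B$. The result has the form $\nu\vec z.(\lceil L\rceil^b\parallel R)$, where $R$ collects the iterated components, and its unfolding is isomorphic to $L^\infty$.

List the moves whose consumed calls and non-fresh names lie in $\lceil L\rceil^b$ or $X$, and whose guards hold in $L^\infty$. Lemma 10 decides the guards. Applying such a move $\lambda$ to the part $\lceil L\rceil^b$ gives a limit $L_\lambda$.

Any step from a member of $[\![L]\!]$ is simulated by a move from $L^\infty$. By Lemma 9(1) we may take this move to be a listed $\lambda$, so the successor lies in $[\![L_\lambda]\!]$. Conversely, a listed $\lambda$ is enabled in $\lceil L\rceil^n$ for all large $n$, and the resulting successors exhaust $L_\lambda^\infty$. ∎

### 3.6 The Complexity of Secrecy

A run *covers* $T$ if it reaches some $C\sqsupseteq T$. The class $\mathbf F_{\varepsilon_0}$ consists of the problems solvable in time $F_{\varepsilon_0}(p(n))$, where $F_{\varepsilon_0}$ is the fast-growing function of that index and $p$ belongs to a lower level of the hierarchy [18].

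**Theorem 14.** *Suppose that $\vdash$ is primitive recursive and the modulus has a primitive recursive bound. Then coverability for $(s,k)$-bounded protocols is in $\mathbf F_{\varepsilon_0}$. Over $\mathbb I_{\rm enc}$, secrecy is $\mathbf F_{\varepsilon_0}$-complete, already for $s=2$.*

The proof in Appendix C gives more. For an arbitrary protocol, it bounds the length of a shortest covering run as soon as *one* covering run stays in $\mathbb D_{s,k}$. The other runs may have unbounded depth.

## 4 Boundedness and Known Plaintexts

### 4.1 Checking a Depth Bound

In [7, §3.1], $(s,k)$-boundedness is decided by applying the main theorem to $\mathcal D=\mathbb D_{s,k}$, on the grounds that this set is downward-closed. In general it is not. The knowledge $\{c_1,\dots,c_n\}$ has depth 1, and it derives the chain $\{\mathsf e(c_1,c_2),\dots,\mathsf e(c_{n-1},c_n)\}$, whose depth grows with $n$. An invariant made of limits therefore does not certify a depth bound. Whether the claim itself holds depends on the intruder.

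A model has the *subterm property* if $\Gamma\vdash M$ implies that $M$ is a subterm of a member of $\Gamma$, or that $M=f(M_1,\dots,M_n)$ with every $M_i$ derivable. The model $\mathbb I_{\rm enc}$ has this property, since its left rules in [7] only add derivable subterms and its right rules only apply constructors.

**Theorem 15.** *If the model is closed under substitution and has the subterm property, then $(s,k)$-boundedness is decidable. For $\mathbb I_{\rm enc}$ it is $\mathbf F_{\varepsilon_0}$-complete.*

For these models, Theorems 4 and 15 together decide $\mathrm{reach}^s\subseteq\mathcal D\cap\mathbb D_{s,k}$ with no assumption on the protocol. Absorption alone is not enough. Let $\mathbb I_{\rm mix}$ have one ternary constructor $f$ and, besides construction, the single rule
$$f(A,B,K),\ f(A',B',K)\vdash f(A,B',K).$$
It describes splicing two-block ciphertexts in electronic codebook mode.

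**Theorem 16.** *The model $\mathbb I_{\rm mix}$ is effective and absorbing, and $(2,3)$-boundedness is undecidable for it.*

The proofs are in Appendices D and E.

### 4.2 Susceptibility to Known-Plaintext Attacks

Let $K\in X$ and $R=\nu m.(\langle m\rangle\parallel\langle\mathsf e(m,K)\rangle)$. Following [7], a protocol is *susceptible* if, for every $n$, some run covers $n$ parallel copies of $R$.

**Theorem 17.** *Over $\mathbb I_{\rm enc}$, susceptibility of $(2,4)$-bounded protocols is $\Pi^0_1$-complete, and hence undecidable.*

The proof is in Appendix E. Since susceptibility means $[\![R^\omega]\!]\subseteq{\downarrow}\mathrm{reach}^s$, the least downward-closed invariant cannot be computed, although Lemma 8 represents it finitely.

### 4.3 Limitations

We keep the bound on message size, since depth alone does not give decidability [6]. In Theorem 4 the algorithm for fixed bounds depends on a constant that, by Proposition 6, cannot always be computed. Theorem 14 concerns excluded configurations; we give no complexity bound for properties presented as unions of limits. We have not implemented the algorithms.

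## 5 Conclusions and Future Work

Absorption can be dropped from the main theorem of [7] when the bounds are fixed. When they vary, a computable bound on the modulus is both necessary and sufficient. Two questions remain. One is the exact complexity of secrecy for each fixed depth, in the style of [2]. The other is whether a depth bound can be checked for XOR, which lacks the subterm property.

## References

1. A. R. Balasubramanian. Complexity of coverability in depth-bounded processes. CONCUR 2022.
2. A. R. Balasubramanian, F. Schmidt. The complexity of nested reset counter systems. LICS 2026. arXiv:2605.14850.
3. M. Blondin, A. Finkel, P. McKenzie. Handling infinitely branching well-structured transition systems. Inf. Comput. 258, 2018.
4. R. Chrétien, V. Cortier, S. Delaune. Decidability of trace equivalence for protocols with nonces. CSF 2015.
5. N. Decker, D. Thoma. On Freeze LTL with ordered attributes. FoSSaCS 2016.
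6. E. D'Osualdo, L. Ong, A. Tiu. Deciding secrecy of security protocols for an unbounded number of sessions: the case of depth-bounded processes. CSF 2017.
7. E. D'Osualdo, F. Stutz. Decidable inductive invariants for verification of cryptographic protocols with unbounded sessions. CONCUR 2020. arXiv:1911.05430.
8. C. Dufourd, A. Finkel, Ph. Schnoebelen. Reset nets between decidability and undecidability. ICALP 1998.
9. N. Durgin, P. Lincoln, J. Mitchell, A. Scedrov. Undecidability of bounded security protocols. FMSP 1999.
10. Z. Dvořák, A. Giannopoulou, D. Thilikos. Forbidden graphs for tree-depth. Eur. J. Combin. 33, 2012.
11. A. Finkel, J. Goubault-Larrecq. Forward analysis for WSTS, part I: completions. STACS 2009.
12. C. Haase, S. Schmitz, Ph. Schnoebelen. The power of priority channel systems. LMCS 10(4), 2014.
13. R. Mayr. Undecidable problems in unreliable computations. Theor. Comput. Sci. 297, 2003.
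14. D. McAllester. Automatic recognition of tractability in inference relations. J. ACM 40, 1993.
15. R. Meyer. On boundedness in depth in the π-calculus. IFIP TCS 2008.
16. J. Nešetřil, P. Ossona de Mendez. Tree-depth, subgraph coloring and homomorphism bounds. Eur. J. Combin. 27, 2006.
17. P. M. Neumann. The structure of finitary permutation groups. Arch. Math. 27, 1976.
18. S. Schmitz. Complexity hierarchies beyond Elementary. ACM Trans. Comput. Theory 8, 2016.
19. F. Stutz. Master's thesis, Saarland University, 2019.
20. R. Valk, M. Jantzen. The residue of vector sets with applications to decidability problems in Petri nets. Acta Inform. 21, 1985.
21. T. Wies, D. Zufferey, T. Henzinger. Forward analysis of depth-bounded processes. FoSSaCS 2010.

# Appendix

## A Computability of the Modulus

### A.1 Folding and Pruning

**Lemma 18 (Folding).** *Let the model be absorbing, let $W$ be a finite set of binder items, and let $M$ have names in $W\cup X$. If $\Gamma(L^\infty)\vdash M$, then $M$ is derivable from the messages whose address is a possibly empty prefix of an address in $W$, followed by indices $0$ only.*

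*Proof.* Start from a grounding that derives $M$. In order of increasing address length, delete every copy $\alpha(\omega,i)$ with $i\ne0$ that is not a prefix of an address in $W$. When it is deleted, both it and its sibling $\alpha(\omega,0)$ are still intact. Let $\vec y$ and $\vec x$ be the names bound in these two copies, and let $\Gamma$ be the remaining messages. The deleted messages belong to $\Gamma[\vec y/\vec x]$, and no name of $\vec y$ occurs in $\Gamma$ or $M$. Absorption gives $\Gamma\vdash M$. ∎

Fix $s,k$ and a message $M$ of size at most $s$, and let $X$ consist of its names and $\mathbf{in}$. Consider the trees of configurations in $\mathbb F_{s,k}$ that have no calls. For $n\ge1$, a tree is *$n$-reduced* if no node has more than $n$ isomorphic child subtrees. There are finitely many such trees, and their size has a primitive recursive bound in $n,s,k$.

From an $n$-reduced tree $T$, form a limit $L_T$ by recursively replacing each class of exactly $n$ isomorphic subtrees, rooted at sibling names, by one copy under $\omega$. Then $\lceil L_T\rceil^n=T$. We say that $n$ *suffices* for $M$ if
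$$\Gamma(L_T^\infty)\vdash M\implies\Gamma(T)\vdash M\qquad\text{for every $n$-reduced }T.$$

**Lemma 19 (Pruning).** *All large $n$ suffice for $M$. If $n$ suffices, then every $\Gamma\vdash M$ with size at most $s$ and $\mathrm{nest}_\emptyset\le k$ has a subset that derives $M$ and has an $n$-reduced tree.*

*Proof.* The first claim is Lemma 10, with $n\ge\mu(s,k+|X|)$.

For the second, prune the tree of $\Gamma$ bottom-up, keeping at most $n$ children in each isomorphism class of already pruned subtrees. Call the result $T$. By induction on the height, the original tree embeds in $L_T^\infty$: a class with fewer than $n$ members was kept entirely, and any other class has infinitely many copies in $L_T^\infty$. Hence $\Gamma(L_T^\infty)\vdash M$, and so $\Gamma(T)\vdash M$. ∎

### A.2 Proof of Theorem 5

The implication (a)⇒(c) is Corollary 12. For (c)⇒(b), note that $\Gamma(L^\infty)\vdash M$ means $[\![\langle M\rangle]\!]\subseteq[\![L]\!]$.

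For (b)⇒(a), consider the finitely many $M$ of size at most $s$, up to permutation. Whether $n$ suffices for $M$ is decided by finitely many instances of limit deduction. Search for such an $n$ for each $M$. By Lemma 19 the search ends and yields a bound on $\mu(s,k)$.

Theorem 4 gives (a)⇒(d), and (d)⇒(e) is immediate.

For (e)⇒(b), take $L$ and $M$. Delete the calls of $L$, and permute names so that $\mathbf{in}$ occurs in neither. Working from the inside out, replace each $B^\omega$ by a call $\mathsf G_B[\vec z]$ on its free names, defined by
$$\mathsf G_B[\vec z]:=\tau.(B'\parallel\mathsf G_B[\vec z]),$$
where $B'$ is the already translated body. Put the result in parallel with $\langle\mathbf{in}\rangle$ and $\mathsf{Secret}[M]$.

This protocol is $(s,k)$-bounded, where $s$ bounds its message sizes and $k$ is the nesting of $L$. Up to renaming, its reachable knowledge sets lie in $\Gamma(L^\infty)\cup\{\mathbf{in}\}$, and they cover every finite subset of it. By Relevancy, $\mathsf{Leak}$ is reachable exactly when $\Gamma(L^\infty)\vdash M$. ∎

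### A.3 Proof of Proposition 6

**Case 1.** Lemma 18 with $W=\emptyset$ shows that $n=1$ always suffices. Apply Lemma 19.

**Case 2.** Let every rule have at most $p$ premises. We show that $n=p+1$ always suffices. Given $L$ and a message $M$ over $X$, let $E$ be the closure of $\Gamma(\lceil L\rceil^n)$ under the rule instances that consist of subterms of this set and of $M$. Let $E^*$ be the union of the images of $E$ under all symmetries. Then $\Gamma(L^\infty)\subseteq E^*$.

The set $E$ is invariant under symmetries that preserve $\lceil L\rceil^n$. Suppose a symmetry maps one term over $X$ and the names of $\lceil L\rceil^n$ to another. Then it agrees on that term with a symmetry preserving $\lceil L\rceil^n$, because partial injections on $\{0,\dots,n-1\}$ extend to permutations. Hence every term of $E^*$ over these names belongs to $E$.

Take a rule instance made of subterms of $\Gamma(L^\infty)$ and $M$, with premises in $E^*$. Lemma 9(1) moves its at most $n$ terms into $\lceil L\rceil^n$, preserving disequalities. The moved premises lie in $E$, and so does the moved conclusion. Thus $E^*$ is closed under these instances. If $\Gamma(L^\infty)\vdash M$, it follows that $M\in E^*$, and so $M\in E$.

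**A model with no computable bound.** Take a ternary constructor $f$ and numerals $\bar e=\mathsf{succ}^e(0)$. Besides construction, allow
$$f(M_1,K,\bar e),\dots,f(M_n,K,\bar e)\vdash K$$
whenever $n\ge1$, the $M_i$ are pairwise distinct, and Turing machine $e$ halts on empty input within $n$ steps.

Constructing a premise of this rule would require $K$. So a shortest derivation applies the rule only to subterms of $\Gamma$, and the derivable messages are those constructed from a computable set of subterms of $\Gamma$. This gives decidability and Relevancy. The other axioms hold for any closure under rules that include construction and are invariant under permutations.

If machine $e$ halts in exactly $n\ge1$ steps, then $\{f(x_i,K,\bar e):1\le i\le n\}$ derives the name $K$, and no proper subset does. Therefore $\mu(e+2,2)\ge n$. A computable bound on $\mu$ would decide the halting problem. ∎

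## B Characterisation of Inclusion

### B.1 Proof of Theorem 11

**Necessity.** Take $n>|L_2|(|L_1|+1)$ and an embedding $g$ of $\lceil L_1\rceil^n$. We select one index for each $\omega$ of $L_1$, outermost first.

When we reach $B^\omega$, the copies of the binders $W_B$ have been selected. The closure of their image has fewer than $n$ items, while the $n$ available copies of $B$ have pairwise disjoint images. Select a copy whose image avoids the closure. The selected copies form a copy of $\lceil L_1\rceil^1$, and the restriction of $g$ to it is the required $h$.

**Sufficiency.** Fix $n$. For each address $\alpha$ of $\lceil L_1\rceil^n$, in order of length, we choose a symmetry $\sigma_\alpha$ of $L_2^\infty$. We then map the copy of an occurrence $o$ at $\alpha$ to
$$g(o,\alpha)=\sigma_\alpha(h(o)).$$

For the empty address take the identity. Suppose $\alpha'=\alpha(\omega,i)$ enters a copy of $B$, and let $Z$ be the set of items already used by $g$. Lemma 9(2) gives a symmetry $\rho$ that fixes $h(W_B)$ pointwise and moves the $h$-images of the items inside $B$ off $\sigma_\alpha^{-1}(Z)$. Put $\sigma_{\alpha'}=\sigma_\alpha\circ\rho$.

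The map $g$ is injective at each address, and different addresses have disjoint images.

Consider a fact at address $\alpha$ that uses a name $x$ bound at the prefix $\beta$. Every $B^\omega$ entered between $\beta$ and $\alpha$ has $x\in W_B$, so $\sigma_\alpha(h(x))=\sigma_\beta(h(x))=g(x,\beta)$. Hence the image of this fact under $g$ is $\sigma_\alpha$ applied to its image under $h$. Symmetries preserve the calls of $L_2^\infty$ and the messages derivable from it, so $g$ is an embedding. As $n$ was arbitrary, $[\![L_1]\!]\subseteq[\![L_2]\!]$. ∎

### B.2 Proof of Corollary 12

The condition of Theorem 11 is invariant under symmetries. By Lemma 9(1), we may restrict $h$ to indices below $|L_1|$. There are finitely many such maps, each with a description of polynomial size. The conditions on items can be checked in polynomial time. The conditions $\Gamma(L_2^\infty)\vdash Mh$ are decided by Lemma 10.

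For an absorbing model, Lemma 18 replaces $\Gamma(L_2^\infty)$ by a set of polynomially many messages, computable in polynomial time. Guessing $h$ and certificates for the deductions gives membership in NP.

For hardness, encode a graph by restricting one name per vertex and including calls $\mathsf E[u,v]$ and $\mathsf E[v,u]$ for each edge. For graphs without isolated vertices, inclusion of these limits is subgraph isomorphism. ∎

## C Complexity of Coverability

### C.1 Short Runs

A sequence of trees is *bad* if no tree embeds in a later one. We use the following length function theorem [1, 12]; see [2] for sharper bounds.

> There is a function $p$, from a level below $\varepsilon_0$, with the following property. Every bad sequence $T_0,T_1,\dots$ of trees of height at most $h$ over $a$ labels, in which $T_j$ has at most $d^{\,j+1}$ nodes, has length at most $F_{\varepsilon_0}(p(h+a+d))$.

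The next lemma will be applied to two different orders.

**Lemma 20.** *Let $\le$ be a quasi-order that contains $\equiv$ and is a simulation. Let $U$ be upward-closed for $\le$, and suppose that a number $c$ satisfies the following.*

- *(H1) Each $S\in\mathbb F_{s,k}$ can be assigned a tree of height at most $k+1$ with at most $c(|S|+1)$ nodes, over a fixed set of $c$ labels, so that embedding of trees implies $\le$.*
- *(H2) If $S\in\mathbb F_{s,k}$ and $S\to D\ge S'$, then there is $S^\circ\le S$ in $\mathbb F_{s,k}$ with $|S^\circ|\le c(|S'|+1)$ and $S^\circ\to D^\circ\ge S'$ for some $D^\circ$.*
- *(H3) If $S\in\mathbb F_{s,k}$ and $S\to D\in U$, then some $S'\le D$ with $|S'|\le c$ belongs to $U$.*

*If a run reaches $U$ and all its earlier configurations are in $\mathbb D_{s,k}$, then some run reaches $U$ within $F_{\varepsilon_0}(p(k+1+c+(c+1)^3))$ steps.*

*Proof.* A *chain* of length $n$ consists of $S_0,\dots,S_{n-1}\in\mathbb F_{s,k}$ and $S_n\in U$, with $S_0\le C_0$ and $S_i\to D_i\ge S_{i+1}$ for some $D_i$. The given run yields a chain, by passing to equivalent configurations. Conversely, by simulation, a chain yields a run to $U$ of the same length.

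Take a shortest chain, and assume $n\ge1$. Shrink $S_n$ using (H3), and then shrink $S_{n-1},\dots,S_0$ in turn using (H2). This gives a chain of the same length with $|S_{n-j}|+1\le(c+1)^{j+1}$.

If $S_i\le S_j$ for some $j<i<n$, deleting $S_j,\dots,S_{i-1}$ leaves a shorter chain. So by (H1) the trees of $S_{n-1},\dots,S_0$ form a bad sequence. The length function theorem applies with $d=(c+1)^3$. ∎

### C.2 Proof of Theorem 14

**Upper bound.** Apply Lemma 20 to $\sqsubseteq$ and $U=\{C:T\sqsubseteq C\}$. The trees of Section 3.2 give (H1), and $S'=T$ gives (H3).

For (H2), rename $S'$ so that it embeds in $D$ by the identity, and let $t=\mu(s,k+|X|+b)$. The knowledge of $D$ has $\mathrm{nest}_\emptyset\le k+|X|+b$. So each message of $S'$, and each guard of the move, is derived using at most $t$ messages.

Let $S^\circ$ consist of those of these messages that belong to $S$, the consumed calls, and the calls of $S'$ that the move does not supply. Then $|S^\circ|\le(t+1)|S'|+2t+2$. The same move is enabled in $S^\circ$, and its result covers $S'$.

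Thus $c$ is primitive recursive in the input. It remains to explore all runs up to the resulting length. The cost is primitive recursive in that length and the input, which stays within $\mathbf F_{\varepsilon_0}$ [18].

**Lower bound.** A *nested counter system* acts on labelled trees of height at most $k$. A rule $(q_0,\dots,q_i)\to(q'_0,\dots,q'_j)$ selects a path $v_0,\dots,v_i$ from the root with labels $q_0,\dots,q_i$, and relabels its first $\min(i,j)+1$ nodes. If $j>i$, it extends the path by new nodes with the remaining labels. If $j<i$, it deletes the subtree at $v_{j+1}$. Deciding whether a given tree can reach one in which a target tree embeds is $\mathbf F_{\varepsilon_0}$-hard when $k$ is part of the input ([5], with the proof corrected in [2]).

Represent labels by free names and nodes by secret names. A node $v$ with parent $u$ and label $q$ is the call
$$\mathsf{Node}[u,q,v]:=\bar u\langle(q,v)\rangle.0.$$
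A controller holds the root and its label. To apply a rule, it consumes the calls along a path by successive inputs $v_{l-1}(v_l:(q_l,v_l))$. It then creates the calls of the new path, using fresh names for new nodes. A subtree whose top call is not recreated becomes inaccessible. If an input finds no partner, the controller is stuck.

Between rules, the controller may instead try to consume a copy of the target tree in depth-first order, remembering only the current path. On success it calls $\mathsf{Secret}[\mathbf{in}]$.

The intruder only ever knows $\mathbf{in}$, so it cannot use any node as a channel. The ancestor relation on all nodes ever created gives a forest of height at most $k$. Hence the protocol is $(2,k)$-bounded, and it reaches $\mathsf{Leak}$ exactly when the target is coverable. ∎

## D Deciding Boundedness (Theorem 15)

Assume closure under substitution and the subterm property. By induction on messages, every name in a message derivable from $\Gamma$ occurs in $\Gamma$.

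**Irreducible messages.** Let $\mathrm{Irr}(\Gamma)$ be the set of derivable messages that are not of the form $f(\vec M)$ with all of $\vec M$ derivable. This set depends only on what $\Gamma$ derives, and it consists of subterms of $\Gamma$. It derives $\Gamma$, by induction on size.

A forest for $(\Gamma,Q)$ is also valid for subterms of its messages. Hence, among configurations with messages of size at most $s$, the complement of $\mathbb D_{s,k}$ is the decidable set
$$U=\{(\Gamma,Q):\mathrm{nest}(\mathrm{Irr}(\Gamma),Q)>k\}.$$

**A finer order.** Write $C=(\Gamma,Q)\preceq C'=(\Gamma',Q')$ if there are a renaming $\pi$ and a map $r$ on names such that
$$Q\pi\subseteq Q',\qquad\Gamma'\vdash\Gamma\pi,\qquad\Gamma\vdash\Gamma'r,$$
and $r(\pi(a))=a$ for every name $a$ of $C$ or $X$. Composing witnesses shows that $\preceq$ is a quasi-order, and it contains $\equiv$. Below we rename $C$ so that $\pi$ is the identity.

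The order is a simulation. Choose the fresh names of a move from $C$ to be fresh for $C'$ too, and let $r$ fix them. All other names of the move occur in $C$ or $X$. The move is then enabled in $C'$, and $r$ fixes the added facts, so the same $r$ relates the successors.

The set $U$ is upward-closed. By applying $r$, we see that $\Gamma$ and $\Gamma'$ derive the same messages over the names of $C$ and $X$. Hence $\mathrm{Irr}(\Gamma)\subseteq\mathrm{Irr}(\Gamma')$.

We now check the hypotheses of Lemma 20 for $\preceq$ and $U$.

**(H1).** Define the *type* of the root or of a name in a tree as a pair: the set of labels of the messages attached to it, and the set of types of the names that are its children. For trees of height at most $h+1$, the number $a$ of types is primitive recursive in $h,s,|X|$. Label the root and every name with its type.

Suppose $e$ embeds one such tree in another. Define $r$ top-down on the root and names of the larger tree. Put $r(e(v))=v$. For any other $u$ with parent $u'$, let $r(u)$ be a child of $r(u')$ with the type of $u$. Such a child exists because $u'$ and $r(u')$ have the same type. Then $r$ preserves parents and types, so it maps messages to messages. This proves that embedding implies $\preceq$.

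**Small retracts.** Let $(\Gamma,Q)$ have a forest of height at most $h$, and let $W$ be a finite set of names. Keep the root, the nodes in $W$ and their ancestors. Recursively, at each kept node, keep also one child of each type occurring among its children. At most $(h|W|+1)(a+1)^h$ nodes are kept.

Let $\Gamma^\circ\subseteq\Gamma$ be the messages attached to kept nodes. Types are unchanged by this pruning. The construction for (H1) therefore gives a map $r$ with
$$\Gamma r\subseteq\Gamma^\circ,\qquad r\text{ fixes } X,\ W\text{ and the names of }\Gamma^\circ.\tag{$*$}$$
In particular, $(\Gamma^\circ,Q^\circ)\preceq(\Gamma,Q)$ for every $Q^\circ\subseteq Q$ with names in $W\cup X$.

**(H2).** Let $S\to D\succeq S'$, where $S'\preceq D$ is witnessed by the identity and a map $r'$. Apply $(*)$ to $S$, taking for $W$ the names of $S'$ and of the move. Let $Q^\circ$ consist of the consumed calls and the calls of $S'$ that the move does not supply. Put $S^\circ=(\Gamma^\circ,Q^\circ)$. Its size is linear in $|S'|+1$, with a primitive recursive coefficient.

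Applying $r$ to the guards shows that the move is enabled in $S^\circ$. Its result $D^\circ$ contains the calls of $S'$, and the knowledge sets satisfy $\Gamma_Dr\subseteq\Gamma_{D^\circ}\subseteq\Gamma_D$. Applying $r$ to $\Gamma_D\vdash\Gamma_{S'}$ gives $\Gamma_{D^\circ}\vdash\Gamma_{S'}$. Also $\Gamma_{S'}\vdash\Gamma_{D^\circ}r'$. Thus $S'\preceq D^\circ$.

**(H3).** Let $D=(\Gamma,Q)\in U$ be a successor of a member of $\mathbb F_{s,k}$, so that $\mathrm{nest}(D)\le k+b$. Form the graph on the names of $(\mathrm{Irr}(\Gamma),Q)$ outside $X$, joining names that occur in a common fact. Its tree-depth is $\mathrm{nest}(\mathrm{Irr}(\Gamma),Q)>k$.

Every graph of tree-depth greater than $k$ has a subgraph of tree-depth greater than $k$ with at most $2^{2^k}$ vertices [10]. Choose a fact witnessing each vertex and each edge of such a subgraph. Apply $(*)$ to $D$ with the names of these facts as $W$, and let $Q^\circ$ be the chosen calls.

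The chosen messages are derivable from $\Gamma^\circ$, by applying $r$. They remain irreducible because $\Gamma^\circ\subseteq\Gamma$. So $(\Gamma^\circ,Q^\circ)\preceq D$ belongs to $U$, and its size has a primitive recursive bound.

**Conclusion.** If the protocol is not $(s,k)$-bounded, some run enters $U$ for the first time. Lemma 20 then gives a computable bound on the length of a shortest run to $U$, and exhaustive search decides boundedness. For $\mathbb I_{\rm enc}$ the search is in $\mathbf F_{\varepsilon_0}$. For hardness, replace $\mathsf{Secret}[\mathbf{in}]$ in Appendix C.2 by a call on $k+1$ fresh names. ∎

## E Undecidability Results

Both reductions represent a counter by a secret channel, and its value by the number of *tokens* waiting for input on that channel. A controller increments by creating a token, and decrements by an output on the channel. It takes the zero branch of a test by replacing the channel with a fresh one. If the counter was not zero, the old tokens are *lost*: they remain in the configuration and can never be consumed.

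### E.1 Proof of Theorem 16

In $\mathbb I_{\rm mix}$ a name is derivable exactly when it belongs to $\Gamma$. A message $f(A,B,K)$ is derivable exactly when both of the following hold:

- $\Gamma$ contains some $f(A,B',K)$, or $\Gamma$ derives $A$ and $K$;
- $\Gamma$ contains some $f(A',B,K)$, or $\Gamma$ derives $B$ and $K$.

Indeed, the set defined by these clauses contains $\Gamma$, is closed under both rules, and contains only derivable messages. The description gives decidability and Relevancy. The other axioms, and closure under substitution, are immediate from the rules.

Take a deterministic two-counter machine that starts with zero counters and empties them before halting. Let $K$ be a secret free name, let $\mathsf D$ be a process name with no definition, and put
$$G(x)=\nu y.\bigl(\langle f(y,x,K)\rangle\parallel\nu u,u'.\mathsf D[y,u,u']\parallel\nu v,v'.\mathsf D[y,v,v']\bigr),$$
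$$\mathsf{Tok}[c,x]:=c(:\mathbf{in}).G(x).$$
The controller holds channels $c_1,c_2$. An increment creates $\nu x.(\langle f(\mathbf{in},x,K)\rangle\parallel\mathsf{Tok}[c_i,x])$. In the halting state, the controller takes a last step and becomes $\nu x.(G(x)\parallel G(x))$. No step is possible afterwards.

**Before the last step**, $\mathrm{nest}\le3$. Put $c_2$ below $c_1$, and the names $x$ of their tokens below $c_2$. Each abandoned channel is a root above the names of its tokens. For a consumed token, $y$ is a root above $x$ and above the two chains $u,u'$ and $v,v'$.

**After the last step, if some token $\mathsf{Tok}[c,x']$ remains**, the configuration is in $\mathbb D_{2,3}$. Let $f(y,x,K)$ and $f(y',x,K)$ be the last two messages. Replace the second by $f(y',x',K)$. The knowledge is equivalent, by splicing with $f(\mathbf{in},x',K)$ in one direction and with $f(y,x,K)$ in the other. Now put $x$ below $y$, put $c$ below $y'$, and put the names of all tokens on $c$ below $c$. Every other channel is a root above the names of its tokens. The height is 3.

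**After the last step, if no token remains**, the configuration is not in $\mathbb D_{2,3}$. Let $Y$ and $B$ be the sets of names created by the binders $y$ and $x$, respectively. Then $|Y|=|B|+1$. Suppose that equivalent knowledge $\Gamma'$, with the same calls, admits a forest of height at most 3.

The three names of each $\mathsf D$-call fill a whole branch. The two branches through a name $y\in Y$ share all its ancestors, yet have only $y$ in common. So every $y\in Y$ is a root.

Since $K$ is not derivable, the description of $\vdash$ shows that $\Gamma'$ contains some $f(y,M,K)$. This message is derivable from the original knowledge, so the same description gives $M\in B$. The name $M$ lies in the tree rooted at $y$. Distinct roots thus give distinct members of $B$, contradicting $|Y|>|B|$.

Finally, a run reaches the halting state with no token left exactly when it simulates a halting computation without loss. So the protocol is $(2,3)$-bounded if and only if the machine does not halt. ∎

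### E.2 Proof of Theorem 17

As observed in [7], a bounded protocol is not susceptible exactly when some inductive invariant made of limits fails to include $[\![R^\omega]\!]$. This condition is semi-decidable, so susceptibility is in $\Pi^0_1$.

For hardness, take a deterministic two-counter machine and add a third counter that counts its steps. The sum of the three counters starts at zero and changes by at most one per instruction. It is unbounded exactly when the machine does not halt.

Tokens are calls $\mathsf{Tok}[c]:=c(:\mathbf{in}).0$. The controller holds channels $c_1,c_2,c_3$ for the counters, and $c_0$ for a *budget*, initially empty. It works in rounds.

In a round, it simulates the machine from its initial state. An increment moves a token from $c_0$ to the counter, and a decrement moves one back. Between instructions, it may end the round as follows:

1. replace $c_0$ by a fresh channel;
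2. move any number of tokens from $c_1,c_2,c_3$ to $c_0$;
3. replace $c_1,c_2,c_3$ by fresh channels;
4. add one token to $c_0$.

Between rounds it may enter a final phase, which it never leaves. There it repeatedly consumes a token from $c_0$ and emits a copy of $R$.

The protocol is $(2,4)$-bounded. The four current channels form a chain, and no other restricted name shares a fact with another. The key $K$ is never derivable, so the only derivable messages $\mathsf e(m,K)$ are those emitted. The protocol is therefore susceptible exactly when the budgets between rounds are unbounded.

If the sum of the counters is unbounded, a round with budget $n$ can simulate the machine faithfully until the sum first equals $n$. It can then end without loss, with budget $n+1$. So the budgets are unbounded.

Suppose instead that the sum never exceeds $S$, and consider a completed round with initial budget $n>S$. Either a zero branch loses a token, or the simulation is faithful and at least $n-S$ tokens are lost when $c_0$ is replaced. In both cases the new budget is at most $n$. A round with $n\le S$ ends with budget at most $S+1$. So no budget exceeds $S+1$.

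Hence the protocol is susceptible if and only if the machine does not halt. ∎
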